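\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\Var}{Var}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{An elementary isomorphism between $Ces_{\infty}$ and $ces_{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Astashkin, Le\'snik and Maligranda that $Ces_{\infty}[0,1]$ and $Ces_{\infty}[0,\infty)$ are isomorphic to the sequence space $ces_{\infty}$. The isomorphism and its inverse are written down in terms of one generalized limit and are verified by substitution. Apart from the existence of such a limit, the only tool is Lebesgue's differentiation theorem.
\end{abstract}

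\maketitle

\section{Introduction and contents}

The Ces\`aro spaces $Ces_{\infty}$ and $ces_{\infty}$ consist of the functions and of the sequences whose moduli have bounded arithmetic means. Astashkin and Maligranda asked in \cite[Problem 1]{AM09} whether these spaces are isomorphic, as $L_{\infty}$ and $l_{\infty}$ are by a theorem of Pe{\l}czy\'nski \cite{Pe58}. A positive answer was obtained by Astashkin, Le\'snik and Maligranda \cite[Theorem 13]{ALM19}.

Their proof has three stages. First, the two spaces are identified with $l_{\infty}(L_1)$ and $(\bigoplus_n l_1^{2^n})_{l_{\infty}}$ by means of K\"othe duality and estimates in Tandori spaces. Next, $L_1$ is embedded as a complemented subspace of the second sum. This is deduced from the Hagler--Stegall theorem \cite{HS73}, and is proved again in \cite[Theorem 3]{ALM19} using an ultrafilter, the Riesz representation theorem, the Lebesgue--Radon--Nikodym decomposition and martingale convergence. Finally, each space is shown to be isomorphic to its square and to a complemented subspace of the other, and Pe{\l}czy\'nski's decomposition theorem \cite{Pe60} is applied. The first stage is an instance of the blocking technique of Grosse-Erdmann \cite{GE98}, which Kiwerski and Tomaszewski \cite{KT24} have since extended to abstract Ces\`aro spaces and used to determine their isomorphic types. The shortest earlier route known to us is to use this technique directly and to keep the other two stages.

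In this paper we simplify those two stages. The second one is reduced to the formula
\[
Lx=\frac{d}{dt}\,\Lim_{i}\int_0^t x_i(s)\,ds,
\]
which assigns an integrable function to every bounded sequence $(x_i)$ in $L_1$. No dual spaces, measures or martingales are needed to handle it. The third stage is replaced by two mutually inverse operators, \eqref{T} and \eqref{S}, so the decomposition theorem and the isomorphisms with the squares drop out. The idea is to average a function over small intervals, which gives a sequence, and to store the error of averaging in the behaviour of that sequence at infinity, where $L$ can read it. Whatever was stored there before is shifted by one place.

The ingredients have predecessors. Proposition \ref{blocks} is the known block form of the Ces\`aro norms. Recovering a vector from its finite-dimensional approximations by a generalized limit is an idea used by Johnson \cite{Jo72}, and $L$ is a real-variable version of the map in the proof of \cite[Theorem 3]{ALM19}. The shift is the absorption trick underlying \cite{Pe60}; for an explicit form of the decomposition method that uses squares, see \cite[Theorem 5.1]{KL26}. Our contribution is the reduction of the whole proof to the few formulas below.

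Section 2 contains the notation, the block forms and the two classical facts that we use. The theorem is proved in Section 3. There we also observe that the same formulas yield the description of $Ces_{\infty}$ by measures from \cite[Theorem 14]{ALM19}.

\section{Definitions and basic facts}

\subsection{Ces\`aro spaces and their block forms}
All spaces are real, and $I$ is either $[0,1]$ or $[0,\infty)$. The spaces $Ces_{\infty}(I)$ and $ces_{\infty}$ consist of the classes of measurable functions $f$ on $I$ and of the sequences $a=(a_k)_{k\ge1}$ with finite norms
\[
\|f\|=\sup_{0<s\in I}\frac1s\int_0^s|f(t)|\,dt,
\qquad
\|a\|=\sup_{N\ge1}\frac1N\sum_{k=1}^N|a_k|.
\]
For a Banach space $Y$, we write $l_{\infty}(Y)$ for the space of bounded sequences in $Y$, indexed by $\mathbb N_0=\{0,1,2,\dots\}$, with the supremum norm. The \emph{distortion} of an isomorphism $U$ is $\|U\|\,\|U^{-1}\|$.

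Divide $[0,1]$ into $2^n$ equal intervals, and let $D_n\subset L_1=L_1[0,1]$ be the space of functions which are constant on each of them. Averaging over these intervals is a projection $E_n$ of norm one from $L_1$ onto $D_n$. Put
\[
X=l_{\infty}(L_1),\qquad Z=\{z\in X: z_n\in D_n \text{ for all } n\}.
\]

\begin{proposition}\label{blocks}
There are isomorphisms of $Ces_{\infty}(I)$ onto $X$ and of $ces_{\infty}$ onto $Z$, each of distortion at most $4$.
\end{proposition}

\begin{proof}
Let $m$ run over the integers with $2^{m+1}\in I$. For a measurable function $f$ on $I$ put $f_m(t)=f(2^m(1+t))$, $0\le t\le1$, and $b=\sup_m\|f_m\|_{L_1}$. Then
\[
\|f_m\|_{L_1}=2^{-m}\int_{2^m}^{2^{m+1}}|f|\le2\|f\|,
\]
while for $2^m<s\le2^{m+1}$ we have $\int_0^s|f|\le\sum_{i\le m}2^ib\le2sb$. Hence $b/2\le\|f\|\le2b$. Since the pieces $f_m$ can be prescribed arbitrarily, $f\mapsto(f_m)$ is an isomorphism onto $X$ once the indices $m$ are enumerated by $\mathbb N_0$.

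For a sequence $a$, let $z_n\in D_n$ take the successive values $a_{2^n},\dots,a_{2^{n+1}-1}$, and put $b=\sup_n\|z_n\|_{L_1}$. Again $\|z_n\|_{L_1}\le2\|a\|$, and for $2^n\le N<2^{n+1}$ we have $\sum_{k\le N}|a_k|\le\sum_{i=0}^n2^ib\le2Nb$. Thus $b/2\le\|a\|\le2b$, and $a\mapsto(z_n)$ is an isomorphism onto $Z$.
\end{proof}

\subsection{Generalized limits and derivatives}
By the Hahn--Banach theorem, the limit of convergent sequences extends to a linear functional of norm one on $l_{\infty}$. We fix such an extension and denote its value at $(c_i)$ by $\Lim_i c_i$. We also need Lebesgue's differentiation theorem (see, for example, \cite[Chapter 7]{WZ77}).

\begin{theoremA}
A function $F$ of bounded variation on $[0,1]$ is differentiable almost everywhere, and $\|F'\|_{L_1}\le\Var F$. If $F(t)=\int_0^tg$ with $g\in L_1$, then $F'=g$ almost everywhere.
\end{theoremA}

\section{Isomorphism between $Ces_{\infty}$ and $ces_{\infty}$}

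\begin{theorem}\label{main}
For $I=[0,1]$ and for $I=[0,\infty)$ there is an isomorphism of $Ces_{\infty}(I)$ onto $ces_{\infty}$. It can be chosen with distortion at most $560$.
\end{theorem}

We make no attempt to optimize the constant. The first step is to recover a function from its averages by an operator defined on all bounded sequences.

\begin{proposition}\label{limit}
There is a linear operator $L:X\to L_1$ with $\|L\|\le1$ such that
\begin{equation}\label{recover}
L\big((E_{n_i}g)_{i\ge0}\big)=g\qquad\text{whenever } g\in L_1 \text{ and } n_i\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
For $x\in X$ let $F(t)=\Lim_i\int_0^tx_i$, $0\le t\le1$. Given $0=t_0<\dots<t_r=1$, we have, for suitable signs $\varepsilon_l$,
\[
\sum_{l=1}^r|F(t_l)-F(t_{l-1})|
=\Lim_i\sum_{l=1}^r\varepsilon_l\int_{t_{l-1}}^{t_l}x_i\le\|x\|.
\]
So $\Var F\le\|x\|$ and, by Theorem A, $Lx=F'$ defines a linear operator into $L_1$ of norm at most one.

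Now let $x_i=E_{n_i}g$ and $G(t)=\int_0^tg$. The function $t\mapsto\int_0^tx_i$ is the piecewise linear interpolant of $G$ at the multiples of $2^{-n_i}$. These interpolants converge to $G$, because $G$ is uniformly continuous. Thus $F=G$ and $Lx=G'=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{blocks}, it is enough to find an isomorphism of $X$ onto $Z$ of distortion at most $35$. Let
\[
K=\{y\in X:E_ny_n=0\text{ for all }n\}
\]
be the space of averaging errors. Every $x\in X$ can be written uniquely as $x=z+y$ with $z\in Z$ and $y\in K$. Here $z_n=E_nx_n$, so $\|z\|\le\|x\|$ and $\|y\|\le2\|x\|$.

We write elements of $l_{\infty}(K)$ as $v=(v^0,v^1,\dots)$, where $v^j=(v^j_k)_{k\ge0}\in K$. Fix a bijection $\nu:\mathbb N_0^3\to\mathbb N_0$ and define $J:l_{\infty}(K)\to Z$ and $Q:Z\to l_{\infty}(K)$ by
\[
(Jv)_{\nu(i,j,k)}=E_{\nu(i,j,k)}\,v^j_k,
\qquad
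(Qz)^j_k=(\id-E_k)\,L\big((z_{\nu(i,j,k)})_{i\ge0}\big).
\]
Note that $(Qz)^j\in K$ because $E_k(\id-E_k)=0$, and that $\|J\|\le1$ and $\|Q\|\le2$. For fixed $j$ and $k$ we have $\nu(i,j,k)\to\infty$ as $i\to\infty$. Hence \eqref{recover} gives $(QJv)^j_k=(\id-E_k)v^j_k=v^j_k$, that is,
\begin{equation}\label{QJ}
QJv=v\qquad\text{for all } v\in l_{\infty}(K).
\end{equation}

For $y\in K$ and $v\in l_{\infty}(K)$, let $(y,v)$ denote the sequence $(y,v^0,v^1,\dots)$. Every element of $l_{\infty}(K)$ has this form for exactly one pair $y,v$. Define linear operators $T:X\to Z$ and $S:Z\to X$ by
\begin{align}
T(z+y)&=z+J\big((y,Qz)-Qz\big), && z\in Z,\ y\in K,\label{T}\\
Sw&=w+J(v-Qw)+y, && w\in Z,\ Qw=(y,v).\label{S}
\end{align}
The bounds above give $\|T\|\le1+(2+2)=5$ and $\|S\|\le1+(2+2)+2=7$.

If $w=T(z+y)$, then $Qw=(y,Qz)$ by \eqref{QJ}, and therefore
\[
Sw=w+J\big(Qz-(y,Qz)\big)+y=z+y.
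\]
Conversely, let $w\in Z$ and $Qw=(y,v)$. Then $Sw=z+y$, where $z=w+J(v-Qw)\in Z$. By \eqref{QJ} we have $Qz=v$, and therefore
\[
TSw=z+J\big((y,v)-v\big)=z+J(Qw-v)=w.
\]
Thus $S=T^{-1}$, and the distortion of $T$ is at most $35$.
\end{proof}

The construction of $T$ and $S$ used only Proposition \ref{limit} and the fact that the $E_n$ are projections of norm one. It therefore also gives the following result of Wojciechowski, which is proved in \cite[Theorem 14]{ALM19} with Miljutin's theorem, Fej\'er kernels and a second application of the decomposition method. Let $\mathcal M=C[0,1]^*$ be the space of finite signed Borel measures on $[0,1]$.

\begin{corollary}
The space $Ces_{\infty}(I)$ is isomorphic to $l_{\infty}(\mathcal M)$.
\end{corollary}

\begin{proof}
Take the $2^n$ equal intervals $\Delta$ to be half-open on the right, except for the last one, so that they partition $[0,1]$. For $\mu\in\mathcal M$ let $E_n\mu$ have density $2^n\mu(\Delta)$ on each $\Delta$. This is a projection of norm one from $\mathcal M$ onto $D_n\subset L_1\subset\mathcal M$. Define $L:l_{\infty}(\mathcal M)\to\mathcal M$ by
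\[
\langle Lx,h\rangle=\Lim_i\langle x_i,h\rangle,\qquad h\in C[0,1].
\]
Then $\|L\|\le1$. By uniform continuity of $h$ we have $\langle E_n\mu,h\rangle\to\langle\mu,h\rangle$, so \eqref{recover} holds with $\mu$ in place of $g$. Formulas \eqref{T} and \eqref{S} now define an isomorphism of $l_{\infty}(\mathcal M)$ onto the same space $Z$, which is isomorphic to $Ces_{\infty}(I)$ by Proposition \ref{blocks} and Theorem \ref{main}.
\end{proof}

\end{document}
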